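# The Ergodic Sum-Rate Gain of Uplink NOMA to Within Half a Nat for Any Number of Users and Antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ergodic sum-rate gain (ESG) of non-orthogonal multiple access (NOMA) over orthogonal multiple access (OMA) in a Rayleigh fading uplink with $M$ receive antennas and $K$ users. We prove that the classical large-system formula always lies below the ergodic sum-rate of NOMA, and by less than $1/2$ nat/s/Hz in total. This holds for all $M$ and $K$, all powers and path losses, every receive correlation matrix, and every signal-to-noise ratio (SNR). The largest possible error is exactly $m(1+\frac12+\dots+\frac1m-\gamma-\ln m)$, where $m=\min(M,K)$ and $\gamma$ is Euler's constant. For uncorrelated antennas we find the smaller optimal constant and an exact expression for the ESG. We also give a necessary and sufficient condition for the many-user approximation of Wei, Yang, Ng, Yuan, and Hanzo to be tight.

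## I. Introduction

Future uplinks must serve many devices whose received powers differ by orders of magnitude. NOMA lets these devices share one band and separates them by successive interference cancelation (SIC). With a minimum mean square error (MMSE) front end, SIC attains the sum capacity [2]. Whether this receiver is worth its cost depends on how much it gains over OMA in a system of the size actually deployed.

For multi-antenna systems, Wei *et al.* [1, Theorem 1] bounded the NOMA sum-rate in terms of the total received power and stated that the bound is tight as $K\to\infty$ with $M$ fixed. They deduced that the high-SNR ESG over zero-forcing (ZF) OMA tends to $M(\vartheta+\gamma+\ln M)$, where $\vartheta$ measures the spread of the path losses. Their analysis assumes uncorrelated antennas and gives no error estimate for finite $K$.

For finite systems, exact ergodic rates are available through Laguerre polynomials [3] or determinants [4], and Chen *et al.* [5] obtained non-asymptotic concentration bounds. The exact expressions grow in size with the system, so designers usually work with a large-system formula instead.

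That formula was developed by Verdú and Shamai [6], Tse and Hanly [7], and Moustakas *et al.* [8]. The closest result to ours is that of Hachem *et al.* [9, Theorem 1]. They proved that its error is $O(1/K)$ when $M/K$ converges to a positive constant, the SNR is fixed, and the correlation matrices have bounded norms and normalized traces bounded away from zero. Later work covers more general correlation structures [10], [11], again asymptotically and at fixed SNR. These results determine neither the sign of the error nor its size for a given system. To our knowledge, no bound uniform in the dimensions, the SNR, and the power profile was known.

**Table I. Estimates of the ergodic sum-rate**

| Work | Dimensions | Powers and SNR | Error |
|---|---|---|---|
| [1] | $M$ fixed, $K\to\infty$ | fixed SNR | no rate given |
| [9] | $M/K\to c>0$ | bounded profile, fixed SNR | $O(1/K)$, constant unspecified |
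| This work | all $M,K$ | arbitrary | in $(0,1/2)$, optimal constants |

Our contributions are as follows.

- The large-system formula is an achievable sum-rate in every finite system. It is within half a nat of capacity, and we find the optimal constant for each $(M,K)$ (Theorem 1).
- For uncorrelated antennas and $K<M$, the error is at most $K/(12M(M-K))$ at every SNR, and we again find the optimal constant (Theorem 2).
- We characterize the power allocations for which the bound of [1] is tight (Theorem 3).
- We obtain the ESG for finite $M$, $K$, and SNR, including randomly located users (Corollary 1).

Several tools come from earlier work. We use the MMSE output distribution of Gao, Smith, and Clark [12], Gaussian integration by parts as in [9], and an invariance identity of the kind used by Pastur and Vasilchuk [13]. The multiplication of triangular factors is taken from the theory of random matrix products [14], [15]. Our lower bound resembles Gurvits' inequalities for stable polynomials [16], but those concern expected determinants rather than expected logarithms.

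*Notation.* Rates are in nat/s/Hz. We write $|\cdot|$ for a determinant or modulus, $x^+=\max(x,0)$, $\ln^+x=(\ln x)^+$, and $\psi$ for the digamma function. A standard Gaussian matrix has independent $\mathcal{CN}(0,1)$ entries. The variables $\xi_i$ are unit exponential, $\Gamma_l$ is Gamma with shape $l$ and unit scale, and $\Pi_t$ is Poisson with mean $t$. They are independent of each other and of everything else.

## II. System Model

### A. Signal and Channel Model

A base station with $M$ antennas serves $K$ single-antenna users and receives

$$\mathbf y=\sum_{k=1}^K\sqrt{p_k\ell_k}\,\mathbf R^{1/2}\mathbf g_kx_k+\mathbf n. \tag{1}$$

User $k$ has power $p_k$, unit-power symbol $x_k$, and path gain $\ell_k=1/(1+d_k^\alpha)$ at distance $d_k$. The matrix $\mathbf G=[\mathbf g_1,\dots,\mathbf g_K]$ is standard Gaussian and known to the receiver, and $\mathbf n\sim\mathcal{CN}(\mathbf 0,N_0\mathbf I)$. The receive correlation matrix $\mathbf R\succeq\mathbf 0$ has eigenvalues $r_1,\dots,r_M$. The model of [1] is the case $\mathbf R=\mathbf I$.

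Put $a_k=p_k\ell_k/N_0$ and $\mathbf A=\mathrm{diag}(a_1,\dots,a_K)$. User positions are fixed unless stated otherwise.

### B. Signal Detection and Resource Allocation Strategy

NOMA uses MMSE-SIC with arbitrary powers. Its instantaneous and ergodic sum-rates are [2]

$$C=\ln\left|\mathbf I+\mathbf R^{1/2}\mathbf G\mathbf A\mathbf G^H\mathbf R^{1/2}\right|,\qquad F=\mathrm E\{C\}. \tag{2}$$

The ESG over an OMA scheme with ergodic sum-rate $F_{\rm OMA}$ is $\mathcal G=F-F_{\rm OMA}$. The main baseline of [1] has $\mathbf R=\mathbf I$ and $p_k=P_{\max}/K$, and applies ZF to groups of $M$ users on $K/M$ equal subbands. With $\rho=P_{\max}/N_0$, it achieves

$$F_{\rm ZF}=\frac MK\sum_{k=1}^K\phi\!\left(\frac{\rho\ell_k}{M}\right),\qquad \phi(x)=\mathrm E\ln(1+x\xi_1). \tag{3}$$

## III. Ergodic Sum-rate of MIMO-NOMA

In this section we recall the large-system formula and then determine the exact range of its error.

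### A. The Large-system Formula

For $\mathbf R,\mathbf A\ne\mathbf 0$, let $u,v>0$ solve

$$u=\sum_{i=1}^M\frac{r_i}{1+r_iv},\qquad v=\sum_{k=1}^K\frac{a_k}{1+a_ku}, \tag{4}$$

and define

$$V=\sum_{i=1}^M\ln(1+r_iv)+\sum_{k=1}^K\ln(1+a_ku)-uv. \tag{5}$$

Eliminating $v$ gives $\sum_i r_i\big/\big(u+r_i\sum_k\frac{a_ku}{1+a_ku}\big)=1$. The left side has a negative derivative in $u$ and decreases from $\infty$ to $0$. Hence the solution is unique and depends smoothly on the $r_i$ and $a_k$. Since $|V|\le2\,\mathrm{tr}\mathbf R\,\mathrm{tr}\mathbf A$, setting $V=0$ when $\mathbf R=\mathbf 0$ or $\mathbf A=\mathbf 0$ makes $V$ continuous.

The error will be measured by $\kappa_0=0$ and

$$\kappa_m=m\big(\psi(m+1)-\ln m\big)=\int_0^\infty\chi(t/m)e^{-t}\,dt,\qquad \chi(t)=\frac1t-\frac1{e^t-1}. \tag{6}$$

We have $\chi(0^+)=1/2$ and $-1/12\le\chi'<0$. Thus $\kappa_m$ increases from $\kappa_1=1-\gamma\approx0.4228$ to $1/2$, and

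$$\kappa_m-\kappa_n\le\frac{m-n}{12mn},\qquad 1\le n\le m. \tag{7}$$

### B. Optimal Error Bounds

**Theorem 1.** *For all $M,K\ge1$ and all nonzero $\mathbf R,\mathbf A\succeq\mathbf 0$,*

$$0<F-V\le\kappa_{\min(M,K)}<\frac12. \tag{8}$$

*For each $(M,K)$, the infimum of $F-V$ is $0$ and its supremum is $\kappa_{\min(M,K)}$.*

*Proof:* See Appendix A.

**Remark 1.** The bound concerns the total rate, which can be arbitrarily large. Because (8) is uniform in $\mathbf A$, maximizing $V$ over any set of power allocations loses less than half a nat. Applying (8) to each subset of users locates every constraint of the ergodic capacity region to the same accuracy. Since $\mathbf A$ need not be diagonal, multi-antenna users are covered too.

**Remark 2.** Theorem 1 shows that the $O(1/K)$ estimate of [9] cannot hold uniformly in the SNR, although in the regime of [9] that estimate is eventually the smaller one. The common correlation matrix cannot be dispensed with. If $M=K$ and user $k$ reaches only antenna $k$, both the rate and its large-system formula split into $M$ scalar terms. The error then tends to $M(1-\gamma)$ at high SNR.

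## IV. ESG of MIMO-NOMA over MIMO-OMA

We now sharpen Theorem 1 for the channel of [1] and deduce the ESG.

### A. Ergodic Sum-rate with Uncorrelated Antennas

Let $q_k(t)=a_kt/(1+a_kt)$, and let $B_t$ be a sum of independent Bernoulli variables with means $q_1(t),\dots,q_K(t)$. For $\mathbf R=\mathbf I$, (4) and (5) reduce to

$$u+\sum_kq_k(u)=M,\qquad V=\sum_k\ln(1+a_ku)+M\ln\frac Mu+u-M. \tag{9}$$

**Theorem 2.** *Let $\mathbf R=\mathbf I$ and $\mathbf A\neq\mathbf 0$. Then*

$$F=\int_0^\infty\mathrm E\min\{B_t,(M-\Pi_t)^+\}\,\frac{dt}t \tag{10}$$

*and*

$$0<F-V\le\kappa_M-\kappa_{(M-K)^+}. \tag{11}$$

*The upper bound is approached when $\min(M,K)$ of the $a_k$ tend to infinity and the others vanish.*

*Proof:* See Appendix B.

Formula (10) is a short consequence of [12], and for $M=1$ it is a known identity [17]. Its use here is to prove (11) and to average over positions.

By (7), the error for $K<M$ is at most $K/(12M(M-K))$. Transposing the channel shows that equal received powers and any $\mathbf R$ give an error of at most $\kappa_K-\kappa_{(K-M)^+}$.

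### B. Tightness of the Many-user Approximation

For $\mathbf R=\mathbf I$, Theorem 1 of [1] states that $C\le U$, where

$$U=M\ln\Big(1+\frac1M\sum_ka_k\|\mathbf g_k\|^2\Big). \tag{12}$$

Put $\tau=\sum_ka_k$ and $\epsilon=\sum_ka_k^2/(1+\tau)^2$.

**Theorem 3.** *Let $\mathbf R=\mathbf I$ and $M\ge2$. Then $\mathrm E\{U-C\}\ge\pi^2\epsilon/16$. If $M^2\epsilon\le1$, then also*

$$\mathrm E\{U-C\}\le M\ln(1+\tau)-V\le M^2\epsilon. \tag{13}$$

*For fixed $M$, $U-C\to0$ in probability if and only if $\epsilon\to0$.*

*Proof:* See Appendix C.

**Remark 3.** Tightness is asserted in [1] for every power allocation. It fails if one user keeps half of a fixed power budget as $K$ grows. Under equal allocation in a bounded cell, $\epsilon=O(1/K)$ uniformly in the SNR. The conclusion of [1] then holds, and it extends to $M=o(\sqrt K)$.

### C. ESG in Finite Systems

**Corollary 1.** *Under the assumptions of Theorem 1, for any OMA scheme,*

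$$0<\mathcal G-(V-F_{\rm OMA})\le\kappa_{\min(M,K)}. \tag{14}$$

*If $\mathbf R=\mathbf I$, powers are equal, and the path gains are independent copies of a bounded variable $\ell$, then the position-averaged ESG over ZF is*

$$\overline{\mathcal G}=\int_0^\infty\mathrm E\min\{\bar B_t,(M-\Pi_t)^+\}\frac{dt}t-M\,\mathrm E\,\phi\!\left(\frac{\rho\ell}M\right), \tag{15}$$

*where $\bar B_t$ is binomial with $K$ trials and success probability $\mathrm E\{\rho\ell t/(K+\rho\ell t)\}$.*

*Proof:* Subtracting $F_{\rm OMA}$ in (8) gives (14). After averaging over independent positions, the Bernoulli variables in (10) are independent with a common mean. Together with (3), this gives (15). ∎

In a bounded cell, Theorem 3 shows that the first term of (15) tends to $M\ln(1+\rho\,\mathrm E\ell)$ as $K\to\infty$. Letting $\rho\to\infty$ then recovers the limit $M(\vartheta+\gamma+\ln M)$ of [1], with $\vartheta=\ln\mathrm E\ell-\mathrm E\ln\ell$.

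## V. Numerical Examples

Take $\mathbf R=\mathbf I$, $K\ge M$, and equal received powers tending to infinity. By Theorem 2 for the transposed channel, $F-V\to\kappa_K-\kappa_{K-M}$. By (9), $M\ln(1+\tau)-V\to M+(K-M)\ln(1-M/K)$, with $0\ln0=0$. Table II evaluates these closed forms.

**Table II. High-SNR errors in nat/s/Hz**

| $(M,K)$ | Many-user estimate: $M\ln(1+\tau)-F$ | Large-system formula: $F-V$ |
|---|---|---|
| $(4,4)$ | $3.521$ | $0.479$ |
| $(4,8)$ | $1.217$ | $0.0103$ |
| $(4,256)$ | $0.0314$ | $5.2\times10^{-6}$ |
| $(128,256)$ | $39.28$ | $3.3\times10^{-4}$ |

## VI. Conclusions and Future Work

The large-system formula determines the ergodic sum-rate of uplink NOMA, and hence its gain over OMA, to within half a nat in every finite Rayleigh system with a common receive correlation. The error has a fixed sign, and its supremum is known for every $(M,K)$. We assumed perfect channel knowledge and MMSE-SIC throughout. Rician fading, channel estimation errors, and the matched-filter SIC receiver that [1] uses for massive arrays are left for future work.

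## Appendix

### A. Proof of Theorem 1

Write $\Delta=F-V$. By unitary invariance we may take $\mathbf R$ and $\mathbf A$ diagonal. Both $F$ and $V$ are unchanged by deleting zero eigenvalues or by exchanging $\mathbf R$ and $\mathbf A$. Since $\kappa_m$ is increasing, we may assume that all $r_i,a_k>0$.

#### 1) The lower bound

Put $\mathbf H=\mathbf R^{1/2}\mathbf G\mathbf A^{1/2}$ and

$$\mathbf Q=(\mathbf I+\mathbf H\mathbf H^H)^{-1},\quad\tilde{\mathbf Q}=(\mathbf I+\mathbf H^H\mathbf H)^{-1},\quad n_i=\mathrm EQ_{ii},\quad\tilde n_k=\mathrm E\tilde Q_{kk}.$$

Note that $\mathrm{tr}\tilde{\mathbf Q}-\mathrm{tr}\mathbf Q=K-M$. Direct differentiation gives $r_i\partial F/\partial r_i=1-n_i$ and $a_k\partial F/\partial a_k=1-\tilde n_k$. By (4), the expression (5) is stationary in $(u,v)$. Therefore

$$r_i\frac{\partial\Delta}{\partial r_i}=\frac1{1+r_iv}-n_i,\qquad a_k\frac{\partial\Delta}{\partial a_k}=\frac1{1+a_ku}-\tilde n_k. \tag{16}$$

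**Lemma 1.** *For all $k$ and all $i\ne j$,*

$$1-\tilde n_k=a_k\,\mathrm E\{\mathrm{tr}(\mathbf R\mathbf Q)\,\tilde Q_{kk}\}, \tag{17}$$

$$(r_i-r_j)\,\mathrm E\{Q_{ii}Q_{jj}\}=r_in_i-r_jn_j. \tag{18}$$

*Proof:* Let $\mathbf W=\mathbf G\mathbf A\mathbf G^H$ and $\mathbf P=(\mathbf R^{-1}+\mathbf W)^{-1}$. Then $P_{ii}=r_iQ_{ii}$ and $1-\tilde Q_{kk}=a_k\mathbf g_k^H\mathbf P\mathbf g_k$. The complex derivative of $(\mathbf P\mathbf g_k)_i$ with respect to $G_{ik}$ is

$$P_{ii}(1-a_k\mathbf g_k^H\mathbf P\mathbf g_k)=P_{ii}\tilde Q_{kk}.$$

Gaussian integration by parts gives $\mathrm E\{\bar G_{ik}(\mathbf P\mathbf g_k)_i\}=\mathrm E\{P_{ii}\tilde Q_{kk}\}$. Summing over $i$ proves (17).

The law of $\mathbf W$ is invariant under conjugation by $e^{t\mathbf X}$ for skew-Hermitian $\mathbf X$. Differentiating $\mathrm E\mathbf P$ at $t=0$ gives $\mathrm E\{\mathbf P[\mathbf X,\mathbf W]\mathbf P\}=\mathbf 0$, where the brackets denote the commutator. By linearity this holds for every $\mathbf X$. Substituting $\mathbf W=\mathbf P^{-1}-\mathbf R^{-1}$, we get

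$$\mathrm E\{\mathbf P\mathbf X-\mathbf X\mathbf P\}=\mathrm E\{\mathbf P[\mathbf X,\mathbf R^{-1}]\mathbf P\}.$$

Take $\mathbf X=\mathbf e_i\mathbf e_j^H$, with $\mathbf e_i$ the coordinate vectors. The $(i,j)$ entry is (18). ∎

Suppose that $\Delta\le0$ at some point with $\mathbf R,\mathbf A\ne\mathbf 0$. Choose a box $[0,L]^{M+K}$ of eigenvalues containing this point. The function $\Delta$ is continuous and vanishes when $\mathbf R=\mathbf 0$ or $\mathbf A=\mathbf 0$. Hence it has a minimizer in the box with $\mathbf R,\mathbf A\ne\mathbf 0$.

Delete the zero coordinates of this minimizer. Each remaining partial derivative is nonpositive, and it is zero if the coordinate is below $L$. By (16),

$$n_i\ge\frac1{1+r_iv}\ \text{ with equality if }r_i<L,\qquad\tilde n_k\ge\frac1{1+a_ku}. \tag{19}$$

In particular $\mathrm E\,\mathrm{tr}(\mathbf R\mathbf Q)\ge u$. Then (17) gives

$$a_k\,\mathrm{Cov}\big(\mathrm{tr}(\mathbf R\mathbf Q),\tilde Q_{kk}\big)\le1-\tilde n_k-a_ku\,\tilde n_k\le0.$$

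Dividing by $a_k$ and summing over $k$ yields $\mathrm{Cov}(\mathrm{tr}(\mathbf R\mathbf Q),\mathrm{tr}\mathbf Q)\le0$.

On the other hand, if $r_i>r_j$, then $r_j<L$, so $1-n_j=r_jvn_j$. By (18) and (19),

$$(r_i-r_j)\,\mathrm{Cov}(Q_{ii},Q_{jj})=r_in_i(1-n_j)-r_jn_j(1-n_i)=r_jn_j\big[(1+r_iv)n_i-1\big]\ge0.$$

Grouping the indices by the distinct values $r$ of the $r_i$, we obtain

$$\mathrm{Cov}\big(\mathrm{tr}(\mathbf R\mathbf Q),\mathrm{tr}\mathbf Q\big)\ge\sum_rr\,\mathrm{Var}\Big(\sum_{i:\,r_i=r}Q_{ii}\Big)>0,$$

since $\mathrm{tr}\mathbf Q$ is not almost surely constant. This contradiction proves $\Delta>0$.

#### 2) An exact representation of $F$

Given $\lambda_1,\dots,\lambda_n\ge0$, let $B_t^\lambda$ be a sum of independent Bernoulli variables with means $\lambda_jt/(1+\lambda_jt)$. The next lemma restates the result of [12], with a short proof for completeness.

**Lemma 2.** *Let $\sigma>0$, let $\mathbf g,\mathbf g_1,\dots,\mathbf g_n$ be independent $\mathcal{CN}(\mathbf 0,\mathbf I_l)$ vectors, and put $T_{l,n}=\mathbf g^H(\sigma\mathbf I+\sum_j\lambda_j\mathbf g_j\mathbf g_j^H)^{-1}\mathbf g$. For $t>0$,*

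$$\Pr\{T_{l,n}>t\}=\Pr\{\Pi_{\sigma t}+B^\lambda_t<l\}. \tag{20}$$

*Proof:* With $T_{0,n}=0$, the claim holds for $l=0$. For $n=0$ it is the usual relation between the Gamma and Poisson laws. We use induction on $n$.

Let

$$\mathbf Z=[\mathbf g,\mathbf g_n]^H\Big(\sigma\mathbf I+\sum_{j<n}\lambda_j\mathbf g_j\mathbf g_j^H\Big)^{-1}[\mathbf g,\mathbf g_n]$$

have eigenvalues $z_1>z_2\ge0$. Its law is invariant under $2\times2$ unitary conjugation. Given the eigenvalues, $Z_{11}$ is therefore uniform on $[z_2,z_1]$, and $Z_{22}=z_1+z_2-Z_{11}$.

The Sherman–Morrison formula gives $T_{l,n}=(Z_{11}+\lambda_nz_1z_2)/(1+\lambda_nZ_{22})$. At $\lambda_n=0$ this is $T_{l,n-1}$. Its limit as $\lambda_n\to\infty$ is the same quadratic form after projection onto $\mathbf g_n^\perp$, which is distributed as $T_{l-1,n-1}$.

Put $q=\lambda_nt/(1+\lambda_nt)$ and $t'=z_1+z_2-z_1z_2/t$. Then $T_{l,n}>t$ exactly when $Z_{11}>(1-q)t+qt'$. The numbers $t$ and $t'$ are both at most $z_2$, both in $[z_2,z_1]$, or both at least $z_1$. In each case the conditional probability is affine in $q$. Hence

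$$\Pr\{T_{l,n}>t\}=(1-q)\Pr\{T_{l,n-1}>t\}+q\Pr\{T_{l-1,n-1}>t\}.$$

The right side of (20) satisfies the same recursion. ∎

For an $n\times n$ matrix $\mathbf W\succeq\mathbf 0$, let $\mathbf X_l$ consist of the first $l$ rows of an independent standard Gaussian matrix with $n$ columns. Define the pivots

$$S_l(\mathbf W)=\frac{|\mathbf X_l\mathbf W\mathbf X_l^H|}{|\mathbf X_{l-1}\mathbf W\mathbf X_{l-1}^H|},\qquad1\le l\le\mathrm{rank}\,\mathbf W,$$

and set $S_l(\mathbf W)=0$ for larger $l$. An empty determinant equals one.

**Lemma 3.** *Let $\mathbf W$ be deterministic with eigenvalues $\lambda_j$, and put $Y_w=\sum_j\lambda_j\xi_j/(1+\lambda_jw)$. For $u>0$,*

$$\sum_l\mathrm E\ln^+\frac{uS_l(\mathbf W)}{\Gamma_l}=\ln|\mathbf I+u\mathbf W|, \tag{21}$$

$$\sum_l\mathrm E\ln^+\frac{S_l(\mathbf W)}u=\int_0^\infty\mathrm E(Y_w-u)^+\,dw. \tag{22}$$

*Moreover, with independent pivots for $\mathbf R$ and $\mathbf A$,*

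$$F=\sum_l\mathrm E\ln^+\frac{S_l(\mathbf R)S_l(\mathbf A)}{\Gamma_l}. \tag{23}$$

*Proof:* Write $S_l=S_l(\mathbf W)$. For $l\le\mathrm{rank}\,\mathbf W$, the matrix $\boldsymbol\Sigma=\mathbf X_l\mathbf W\mathbf X_l^H$ is unitarily invariant, and $(\boldsymbol\Sigma^{-1})_{ll}=1/S_l$. Thus $\mathbf g^H\boldsymbol\Sigma^{-1}\mathbf g$ is distributed as $\Gamma_l/S_l$. Letting $\sigma\downarrow0$ in (20) gives

$$\Pr\{\Gamma_l\le tS_l\}=\Pr\{B_t^\lambda\ge l\}=\frac1{\Phi(t)}\sum_{j\ge l}c_jt^j, \tag{24}$$

where $\Phi(t)=\prod_j(1+\lambda_jt)=\sum_jc_jt^j$. For larger $l$, all three expressions vanish. Summing over $l$ gives $\mathrm EB_t^\lambda=t\Phi'(t)/\Phi(t)$, and integrating against $dt/t$ over $(0,u)$ proves (21).

Next, conditioning on $\Gamma_l$ in (24) gives

$$\int_0^\infty e^{-ty}\frac{y^{l-1}}{(l-1)!}\Pr\{S_l>y\}\,dy=\frac1{\Phi(t)}\sum_{j\ge l}c_jt^{j-l}.$$

Set $t=w+x$ with $w,x>0$, multiply by $w^{l-1}$, and sum over $l$. The right side becomes

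$$\frac{\Phi(w+x)-\Phi(w)}{x\,\Phi(w+x)}=\frac{1-\mathrm Ee^{-xY_w}}x.$$

This is the Laplace transform of $y\mapsto\Pr\{Y_w>y\}$. By uniqueness of Laplace transforms, for almost every $y$,

$$\Pr\{Y_w>y\}=\sum_l\Pr\{S_l>y\}\,e^{-wy}\frac{(wy)^{l-1}}{(l-1)!}.$$

Integration over $w>0$ turns the right side into $\sum_l\Pr\{S_l>y\}/y$. Integration over $y>u$ then proves (22).

Finally, apply (21) with $u=1$ to $\mathbf W=\mathbf H\mathbf H^H$, conditionally on $\mathbf G$. For $l\le\min(M,K)$, factor $\mathbf X_l\mathbf R^{1/2}=\mathbf L\mathbf U$, where $\mathbf L$ is lower triangular and $\mathbf U$ has orthonormal rows. Then $\mathbf U\mathbf G$ is standard Gaussian and independent of $\mathbf L$, and

$$\mathbf X_l\mathbf H\mathbf H^H\mathbf X_l^H=\mathbf L(\mathbf U\mathbf G)\mathbf A(\mathbf U\mathbf G)^H\mathbf L^H.$$

Since $\mathbf L$ is triangular, each leading principal minor is the product of those of $\mathbf L\mathbf L^H$ and $(\mathbf U\mathbf G)\mathbf A(\mathbf U\mathbf G)^H$. So $S_l(\mathbf H\mathbf H^H)$ has the law of $S_l(\mathbf R)S_l(\mathbf A)$, which proves (23). ∎

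#### 3) An extremal inequality

**Lemma 4.** *Let $b_1,\dots,b_m>0$ satisfy $\sum_i1/b_i=1$, and let $b=\min_ib_i$. For $w>-b$, put*

$$\tilde Y_w=\sum_i\frac{\xi_i}{b_i+w},\qquad\delta(w)=\mathrm E(\tilde Y_w-1)^+-(\mathrm E\tilde Y_w-1)^+\ge0.$$

*Then $\int_{-b}^\infty\delta(w)\,dw\le\kappa_m$, with equality when all $b_i=m$.*

*Proof:* If all $b_i=m$, then $\tilde Y_w$ is distributed as $\Gamma_m/(m+w)$. For $0<\eta<y$ we have $\int_\eta^\infty(y/x-1)^+dx=y\ln(y/\eta)-y+\eta$. Letting $\eta\downarrow0$, the integral of $\delta$ equals $\mathrm E\{\Gamma_m\ln\Gamma_m\}-m\ln m=\kappa_m$. We compare the general case with this one in three steps.

*A contour.* Let $f(z)=\sum_i\ln(1+z/b_i)-z$, with principal logarithms. On $(-b,\infty)$, $f$ is strictly concave, $f(0)=f'(0)=0$, and $f'(w)=\mathrm E\tilde Y_w-1$.

In the upper half-plane, $\mathrm{Im}f'<0$. For fixed $y>0$, the function $x\mapsto\mathrm{Im}f(x+\mathrm iy)$ therefore decreases strictly from $m\pi-y$ to $-y$. The points of the upper half-plane where $f$ is real thus form one smooth curve $x(y)+\mathrm iy$, $0<y<m\pi$.

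As $y\downarrow0$, the curve tends to $0$, because $\mathrm{Im}f(x+\mathrm iy)/y\to f'(x)$ for $x>-b$, and $f'$ changes sign at $0$. As $y\uparrow m\pi$, we have $x(y)\to-\infty$, because $\mathrm{Im}f(x+\mathrm im\pi)<0$ for every $x$. Hence $f\to+\infty$ at that end. Along the curve,

$$\frac{df}{dy}=-\big(1+x'(y)^2\big)\,\mathrm{Im}f'>0.$$

So $f$ maps the curve bijectively onto $(0,\infty)$. Let $z(s)$ be its point with $f(z(s))=s$. It also follows that $f$ maps the upper half-plane into

$$\Omega=\{\zeta:\mathrm{Im}\,\zeta<m\pi\}\setminus(-\infty,0],$$

a domain that depends only on $m$.

Let $\mathcal C$ consist of the curve, its mirror image, and the origin, oriented upward. It is smooth at $0$ since $f''(0)\neq0$, and the poles $-b_i$ of $e^{-f}$ lie to its left.

*A Poisson integral.* Fix $w>-b$ with $w\ne0$, and take $c$ to the right of both $w$ and $\mathcal C$. For $\mathrm{Re}\,x>0$ we have $\mathrm Ee^{x(1-\tilde Y_w)}=e^{f(w)-f(w+x)}$. Laplace inversion gives

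$$\mathrm E(1-\tilde Y_w)^+=\frac{e^{f(w)}}{2\pi\mathrm i}\int_{c-\mathrm i\infty}^{c+\mathrm i\infty}\frac{e^{-f(z)}}{(z-w)^2}\,dz.$$

The integrand is $O(|z|^{-m-2})$ as $z\to\infty$ in $\mathrm{Re}\,z\le c$, so the contour can be moved to $\mathcal C$. The pole at $w$ is crossed exactly when $w>0$, and it contributes $-f'(w)=1-\mathrm E\tilde Y_w$.

Since $\mathrm E\tilde Y_w>1$ exactly when $w<0$, the remaining integral equals $\delta(w)$ in both cases. Integrating by parts and combining the two halves of $\mathcal C$, we obtain

$$\delta(w)=-\frac{e^{f(w)}}{2\pi\mathrm i}\int_{\mathcal C}\frac{e^{-f(z)}f'(z)}{z-w}\,dz=e^{f(w)}\int_0^\infty e^{-s}\frac{\mathrm{Im}\,z(s)}{\pi|z(s)-w|^2}\,ds.$$

By Tonelli's theorem,

$$\int_{-b}^\infty\delta(w)\,dw=\int_0^\infty e^{-s}h(z(s))\,ds,\qquad h(z)=\int_{-b}^\infty\frac{e^{f(w)}\,\mathrm{Im}\,z}{\pi|z-w|^2}\,dw. \tag{25}$$

*Comparison.* We use two classical facts [18]. The Dirichlet problem with continuous data is solvable on a simply connected domain with more than one boundary point. A bounded harmonic function on the upper half-plane is the Poisson integral of its almost-everywhere boundary values.

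Let $\Theta$ be the harmonic function on $\Omega$ with boundary values $e^\zeta$ on $(-\infty,0]$, and $0$ on the line $\mathrm{Im}\,\zeta=m\pi$ and at infinity. Then $0\le\Theta\le1$, and $\Theta\circ f$ is bounded and harmonic on the upper half-plane.

Its boundary values are $e^{f(w)}$ for $w>-b$, because $f(w)\le0$ there, and they are nonnegative elsewhere. Hence $h\le\Theta\circ f$, and (25) gives

$$\int_{-b}^\infty\delta(w)\,dw\le\int_0^\infty e^{-s}\Theta(s)\,ds. \tag{26}$$

If all $b_i=m$, then $\mathrm{Im}f(w+\mathrm i0)=m\pi$ for $w<-m$, so the remaining boundary values vanish and (26) is an equality. The right side of (26) depends only on $m$, and therefore equals $\kappa_m$. ∎

#### 4) The upper bound and optimality

Let $u,v$ solve (4), and form $Y_w$ from the eigenvalues of $\mathbf R$. Apply the inequality $\ln^+(xy)\le\ln^+(x/u)+\ln^+(uy)$ in (23), with $x=S_l(\mathbf R)$ and $y=S_l(\mathbf A)/\Gamma_l$. By (21) and (22),

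$$F\le\sum_k\ln(1+a_ku)+\int_0^\infty\mathrm E(Y_w-u)^+\,dw.$$

The mean $\mathrm EY_w=\sum_ir_i/(1+r_iw)$ is decreasing and equals $u$ at $w=v$. Hence

$$\int_0^\infty(\mathrm EY_w-u)^+dw=\sum_i\ln(1+r_iv)-uv.$$

Put $b_i=u(v+1/r_i)$. Then $\sum_i1/b_i=1$, $b>uv$, and $Y_w=u\tilde Y_{u(w-v)}$. Lemma 4 gives

$$\Delta\le\int_0^\infty\big[\mathrm E(Y_w-u)^+-(\mathrm EY_w-u)^+\big]dw=\int_{-uv}^\infty\delta(w)\,dw\le\kappa_M.$$

Exchanging $\mathbf R$ and $\mathbf A$ gives $\Delta\le\kappa_K$, which completes the proof of (8).

The infimum is approached as $\mathbf A\to\mathbf 0$. For the supremum, let $m=\min(M,K)$, and let $\mathbf R$ and $\mathbf A/a$ be projections of rank $m$. As $a\to\infty$, the Wishart determinant formula gives $F=m\ln a+\sum_{l=1}^m\psi(l)+o(1)$, while (9) gives $V=m\ln(ma)-m+o(1)$. Since $\sum_{l=1}^m\psi(l)=m\psi(m+1)-m$, we get $\Delta\to\kappa_m$. ∎

### B. Proof of Theorem 2

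The determinant lemma gives $C=\sum_k\ln(1+a_kT_{M,k-1})$, in the notation of Lemma 2 with $\sigma=1$, $\lambda_j=a_j$, and $\mathbf g=\mathbf g_k$. Let $X_t^{(k)}$ be $\Pi_t$ plus the first $k$ Bernoulli variables. By (20),

$$\mathrm E\ln(1+a_kT_{M,k-1})=\int_0^\infty q_k(t)\Pr\{X_t^{(k-1)}<M\}\frac{dt}t.$$

Moreover,

$$q_k(t)\Pr\{X_t^{(k-1)}<M\}=\mathrm E\min(M,X_t^{(k)})-\mathrm E\min(M,X_t^{(k-1)}).$$

The sum over $k$ telescopes to (10).

Write $X_t=\Pi_t+B_t$ and define

$$J_M(a_1,\dots,a_K)=\int_0^\infty\big[\min(M,\mathrm EX_t)-\mathrm E\min(M,X_t)\big]\frac{dt}t.$$

With no users, the identity $\mathrm E\min(M,\Pi_t)=\sum_{l\le M}\Pr\{\Gamma_l\le t\}$ gives

$$J_M(\emptyset)=M-M\ln M+\sum_{l\le M}\psi(l)=\kappa_M,$$

and $J_0(\emptyset)=0$. Splitting the integral at $t=u$ and $t=M$ and using (9), we find

$$V=\int_0^\infty\big[\min(M,\mathrm EX_t)-\min(M,t)\big]\frac{dt}t.$$

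Subtracting this from (10) yields

$$\Delta=\kappa_M-J_M(a_1,\dots,a_K). \tag{27}$$

Theorem 1 gives the lower bound in (11), and also the upper bound when $K\ge M$. We now prove $J_M\ge\kappa_{M-K}$ for $K\le M$ by induction on $K$. The case $K=0$ was just computed.

Allow $a_k=\infty$, meaning $q_k\equiv1$. The bracket defining $J_M$ is nonnegative. It is at most $\mathrm E(X_t-M)^+\le t$, because $B_t\le K\le M$, and it is also at most $\mathrm E(M-\Pi_t)^+$. By dominated convergence, $J_M$ is continuous on the compact set $[0,\infty]^K$.

At an interior minimizer, (27) and (16) would give $\tilde n_k=1/(1+a_ku)$ for all $k$. Then $\mathrm E\,\mathrm{tr}\mathbf Q=M-\sum_k(1-\tilde n_k)=u$ by (9). Now (17) gives $\mathrm{Cov}(\mathrm{tr}\mathbf Q,\tilde Q_{kk})=0$ for every $k$. Summing gives $\mathrm{Var}(\mathrm{tr}\mathbf Q)=0$, which is impossible.

So some coordinate of a minimizer is $0$ or $\infty$. Removing it leaves $J_M$ or $J_{M-1}$, respectively, with $K-1$ users. By induction these are at least $\kappa_{M-K+1}$ and $\kappa_{M-K}$, which proves (11).

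Finally, $J_M(\infty,\dots,\infty)=\kappa_{M-K}$ for $K\le M$. Continuity and (27) give the stated limit, and $K>M$ reduces to $K=M$ by silencing users. ∎

### C. Proof of Theorem 3

Let $\mathbf W=\mathbf G\mathbf A\mathbf G^H$ and

$$\Lambda=\frac{|W_{12}|^2}{(1+W_{11})(1+W_{22})}\in[0,1).$$

The Hadamard–Fischer inequality gives $|\mathbf I+\mathbf W|\le(1-\Lambda)\prod_i(1+W_{ii})$. By the inequality of arithmetic and geometric means, $U-C\ge-\ln(1-\Lambda)\ge\Lambda$.

Given the first row of $\mathbf G$, the entry $W_{12}$ is complex Gaussian with variance $\sum_ka_k^2|G_{1k}|^2$. Convexity of the Euclidean norm gives

$$\mathrm E|W_{12}|=\frac{\sqrt\pi}2\,\mathrm E\Big(\sum_ka_k^2|G_{1k}|^2\Big)^{1/2}\ge\frac\pi4\Big(\sum_ka_k^2\Big)^{1/2}.$$

The rows of $\mathbf G$ are independent, so the denominator of $\Lambda$ has mean $(1+\tau)^2$. By the Cauchy–Schwarz inequality, $\mathrm E\Lambda\ge\pi^2\epsilon/16$. This proves the lower bound. As $\Lambda$ is bounded, it also shows that $U-C\to0$ in probability forces $\epsilon\to0$.

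Jensen's inequality gives $\mathrm EU\le M\ln(1+\tau)$, and Theorem 1 gives $F\ge V$. These prove the first inequality in (13).

For the second, put $\beta_0=M/(1+\tau)$, $\beta_k=Ma_k/(1+\tau)$, and $x=u/\beta_0$. Then $\sum_{k\ge0}\beta_k=M$ and $\sum_{k\ge1}\beta_k^2=M^2\epsilon\le1$. By (9),

$$V-M\ln(1+\tau)=\beta_0(x-1-\ln x)+\sum_{k\ge1}\big[\ln(1+\beta_kx)-\beta_k\ln x-\beta_k\big].$$

The first term is nonnegative. For $0\le\beta\le1$, concavity of the logarithm gives

$$\ln(1+\beta x)\ge\beta\ln x-(1-\beta)\ln(1-\beta)\ge\beta\ln x+\beta-\beta^2.$$

The sum is therefore at least $-M^2\epsilon$, which proves (13). Since $U-C\ge0$, it follows that $\epsilon\to0$ implies $U-C\to0$ in mean and in probability. ∎
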